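\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Positive Definite Functions on Manifolds]{Isotropic Positive Definite Functions on Riemannian Manifolds:\\ A Characterization and a Tapered Solution of Gneiting's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all continuous functions of geodesic distance that are positive definite, at small scales, on every closed Riemannian manifold of a given dimension $d\ge2$. Apart from an additive nonnegative constant, they are the compactly supported functions whose Fourier transform on $\R^d$ is a temperate weight. We also show that Gneiting's problem has an affirmative answer after tapering. On each closed manifold, multiplication by one fixed smooth function turns every isotropic positive definite function on $\R^d$ into a strictly positive definite function of geodesic distance.
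\end{abstract}

\maketitle

\section{Introduction}

Covariance models and radial basis functions on a curved space are easiest to use when they are explicit functions of geodesic distance. On Euclidean spaces and round spheres, Schoenberg described all positive definite functions of this kind \cite{S38,S42}. His descriptions rest on symmetry, and it is natural to ask what survives on a manifold that has none.

Let $(M,\rho)$ be a metric space. We call a continuous function $\phi:[0,\infty)\to\R$ positive definite on $M$ if every matrix $[\phi(\rho(x_i,x_j))]$ is positive semidefinite. It is strictly positive definite if, in addition, these matrices are invertible for distinct points. We write $\Phi_d$ and $\Psi_d$ for the positive definite functions with $\phi(0)=1$ on $\R^d$ and on the unit sphere $\Sph^d$. Gneiting \cite{Gn} asked whether every member of $\Phi_d$ supported in $[0,\pi]$ belongs to $\Psi_d$. The answer depends on parity.

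\begin{theorem}[Round spheres]\label{thm:known}
If $d$ is odd, every member of $\Phi_d$ supported in $[0,\pi]$ belongs to $\Psi_d$. If $d$ is even, $\Phi_d\setminus\Psi_d$ contains smooth functions of arbitrarily small support.
\end{theorem}

For the odd case see \cite{Gn,NM,LM,FG}. The even case is due to Ge \cite{Ge} and, independently, to Huang and Zhang \cite{HZ}. Ge asks which further hypotheses restore positive definiteness for small supports \cite[Section~5]{Ge}. The sufficient conditions mentioned there are P\'olya-type criteria \cite{BCX} and positive definiteness in a higher Euclidean dimension \cite{Gn}.

For general manifolds, the literature is largely negative. The Gaussian is positive definite at all scales only on Euclidean space \cite{FLH}, and at no scale on a closed manifold that is not simply connected \cite{Li}. Valid kernels are usually obtained from eigenfunction series \cite{BTMD} or from an embedding \cite{FW}, and are then in general not functions of geodesic distance.

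Say that $\phi$ is \emph{admissible} on a Riemannian manifold $M$ if there is $\eps_0>0$ such that $\phi(\cdot/\eps)$ is positive definite on $M$ for all $0<\eps\le\eps_0$.

\begin{problem}\label{prob}
Which functions are admissible on every closed Riemannian manifold of dimension $d$?
\end{problem}

For a compactly supported $\phi$, put
$$
 \wh\phi(s):=\int_{\R^d}\phi(|v|)e^{isv_1}\dd v,\qquad s\in\R .
$$
A function $a$ on $\R$ is called \emph{temperate} if $a>0$ and, for some $C$ and $N$,
\begin{equation}\label{eq:temp}
 a(s+\tau)\le C(1+|\tau|)^Na(s),\qquad s,\tau\in\R .
\end{equation}
Up to the position of the constant, this is H\"ormander's notion of a temperate weight \cite[Section~10.1]{Ho}. Our first result solves Problem~\ref{prob}, with no assumption on support or smoothness.

\begin{theorem}\label{thm:main}
Let $X$ be a closed smooth manifold of dimension $d\ge2$, and let $\phi:[0,\infty)\to\R$ be continuous and nonconstant. The following are equivalent.
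\begin{enumerate}
\item[(i)] $\phi$ is admissible on every closed Riemannian manifold of dimension $d$.
\item[(ii)] $\phi$ is admissible on $(X,g)$ for every Riemannian metric $g$ on $X$.
\item[(iii)] $\phi=c+\phi_0$, where $c\ge0$ is a constant, $\phi_0$ has compact support, and $\wh\phi_0$ is temperate.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither the parity of $d$ nor the topology of $X$ enters the answer. A particular metric may admit more functions, as Theorem~\ref{thm:known} shows, and we do not classify those. The same theorem shows that the restriction $d\ge2$ is needed.
\end{remark}

The second result transfers the whole class $\Phi_d$ at once.

\begin{theorem}\label{thm:taper}
Let $M$ be a closed Riemannian manifold of dimension $d\ge2$.
\begin{enumerate}
\item[(a)] Let $W$ be continuous and compactly supported, with $\wh W$ temperate. There is $\eps_0>0$ such that $f\,W(\cdot/\eps)$ is strictly positive definite on $M$ for all $f\in\Phi_d$ and all $0<\eps\le\eps_0$.
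\item[(b)] There is $W_M\in\Phi_d$ with $W_M(|\cdot|)\in C_c^\infty(\R^d)$ such that $fW_M$ is strictly positive definite on $M$ for all $f\in\Phi_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
Multiplication by a compactly supported factor is called tapering \cite{FGN}. It is normally justified by the Schur product theorem, which requires both factors to be positive definite on $M$. Here $f$ need not be: it may be a counterexample from \cite{Ge,HZ}, a Gaussian, or a Mat\'ern function of any smoothness and range. We do not give a numerical value for $\eps_0$.
\end{remark}

Section~2 contains two elementary lemmas. In Section~3 we compare a kernel of geodesic distance with a function of the Laplacian, and deduce Theorem~\ref{thm:taper} and the sufficiency of (iii). Section~4 proves necessity by means of metrics that oscillate along a tube. Section~5 treats Ge's question and the standard families of kernels.

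All manifolds are connected and all metrics are smooth. The letters $c$ and $C$ in estimates stand for positive constants that may vary. We put $\sinc t:=(\sin t)/t$. A function on $\R$ is rapidly decreasing if it is $O((1+|\tau|)^{-L})$ for every $L$. We fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

\section{Preliminary results and lemmas}

\subsection{Radial Fourier transforms}
For a function $u$ on a Euclidean space, $\wh u(\xi):=\int u(v)e^{-iv\cdot\xi}\dd v$. Let $\phi$ be continuous and supported in $[0,1]$, and write $a:=\wh\phi$. Then $a$ is real, even, bounded and real analytic, and
\begin{equation}\label{eq:abel}
 a(s)=\int_{-1}^1\psi(t)e^{ist}\dd t,\qquad
 \psi(t):=\int_{\R^{d-1}}\phi(|(t,v')|)\dd v' .
\end{equation}
Put $\phi_1(r):=\int_r^\infty t\phi(t)\dd t$ and $a_1(s):=-a'(s)/s$. Then
\begin{equation}\label{eq:phi1}
 \partial_j\bigl(\phi_1(|v|)\bigr)=-v_j\phi(|v|),\qquad \wh\phi_1=a_1,
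\end{equation}
the second identity being the Fourier transform of the first.

\begin{lemma}\label{lem:bern}
There is a rapidly decreasing $h_0\ge0$, independent of $\phi$, such that, if $a\ge0$,
$$
 |a'(s)|+(1+|s|)|a_1(s)|\le\int_\R h_0(\tau)a(s+\tau)\dd\tau,\qquad s\in\R .
$$
\end{lemma}

\begin{proof}
Since $\psi=\chi\psi$, we have $a=\omega*a$ for a fixed Schwartz function $\omega$. Hence $|a'|\le|\omega'|*a$, which also bounds the second term when $|s|\ge1$. If $|s|\le1$, then $a'(0)=0$ gives
$$
 |a_1(s)|\le\max_{|y|\le1}|a''(y)|\le\int_\R\max_{|y|\le2}|\omega''(y-\tau)|\,a(s+\tau)\dd\tau .
$$
This proves the lemma.
\end{proof}

\subsection{Integral operators and strict positive definiteness}
Let $M$ be a closed Riemannian manifold, and put $P:=\sqrt{-\Delta}$. Choose an orthonormal basis $(Y_l)$ of $L^2(M)$ with $PY_l=\lambda_lY_l$. The native space of a positive definite kernel is its reproducing kernel Hilbert space.

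\begin{lemma}\label{lem:strict}
Let $K$ be the integral operator of a continuous real symmetric kernel on $M$. Suppose that $\frac12\alpha(P)\le K\le\frac32\alpha(P)$ for a bounded function $\alpha>0$. Then the kernel is strictly positive definite, and its native space consists of the $u\in L^2(M)$ with $\sum_l|\langle u,Y_l\rangle|^2/\alpha(\lambda_l)<\infty$.
\end{lemma}

\begin{proof}
Approximate a nonzero finite combination $\mu$ of point masses weakly by smooth densities. By Fatou's lemma, the quadratic form of the kernel at $\mu$ is at least $\frac12\sum_l\alpha(\lambda_l)|\int\overline{Y_l}\dd\mu|^2$, which is positive. By Mercer's theorem the native space is the range of $K^{1/2}$. The two inequalities show that this is the range of $\alpha(P)^{1/2}$.
\end{proof}

\section{A comparison with spectral multipliers}

Here we prove Theorem~\ref{thm:taper} and the implication (iii)$\Rightarrow$(i). We use the classical device of synthesizing functions of $P$ from the wave group \cite{CGT}, \cite[Chapter~XII]{Ta}. The kernel $\phi(\rho/\eps)$ has a parallel synthesis from the Euclidean wave groups of the tangent spaces, and the two wave families differ by a factor that is smooth in operator norm.

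\subsection{The two wave families}
Let $r_M$ be the injectivity radius of $M$, and let $j(x,v)$ be the Jacobian of $\exp_x$ at $v$. For $u\in C^\infty(M)$ and $v\in T_xM$, put
$$
 u_x(v):=\chi(2|v|/r_M)\,j(x,v)\,u(\exp_xv),\qquad
 U(t)u(x):=(2\pi)^{-d}\int_{T_xM}e^{it|\xi|}\wh{u_x}(\xi)\dd\xi .
$$
We need three standard facts. As usual, $S^0$ is the class of symbols of order zero.
\begin{enumerate}
\item[(F1)] $P$ is a classical pseudodifferential operator of order one, whose principal symbol is the Riemannian norm \cite{Se}.
\item[(F2)] Let $P_0$ be a classical pseudodifferential operator of order one with principal symbol $p$. Let $S(y,\xi)$ be real and homogeneous of degree one in $\xi$, with $d_yS\ne0$, and let $b\in S^0$ have compact support in $y$. Then $e^{-iS}P_0(be^{iS})-p(y,d_yS)b\in S^0$ for $|\xi|\ge1$, smoothly in any parameters \cite[Chapter~VIII, \S7]{Ta}.
\item[(F3)] A Fourier integral operator of order zero on $M$ whose canonical relation is the graph of a canonical transformation is bounded on $L^2(M)$ \cite[Theorem~25.3.1]{Ho}. The bound is locally uniform when the phase and symbol depend smoothly on a parameter.
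\end{enumerate}

\begin{lemma}\label{lem:B}
The family $B(t):=U(t)e^{-itP}$, $|t|\le r_M/2$, is a $C^\infty$ function of $t$ in the operator norm of $L^2(M)$. Moreover, $B(0)=I$, and $B'(0)P$ extends to a bounded operator.
\end{lemma}

\begin{proof}
\emph{Step 1: A class of bounded families.}
Write $v=\exp_x^{-1}y$ and $S:=t|\xi|-\langle v,\xi\rangle$. Let $\mathcal I$ be the class of families $T(t)$, $|t|\le r_M/2$, whose kernels have the form
$$
 \int_{T_xM}e^{iS}b(t,x,y,\xi)\dd\xi+\text{(a smooth function of $(t,x,y)$)} .
$$
Here $b\in S^0$ is supported where $|\xi|\ge1$ and $\rho(x,y)\le r$, for some $r<r_M$. The low frequencies contribute a smooth kernel to $U$, so $U\in\mathcal I$.

We have $\partial_\xi S=t\xi/|\xi|-v$, so the phase is nondegenerate for each $t$. On its critical set, the Gauss lemma shows that $d_xS=\xi$ and that $-d_yS$ is the parallel translate of $\xi$ to $y=\exp_x(t\xi/|\xi|)$. The canonical relation is therefore the graph of the homogeneous geodesic flow. By (F3), every family in $\mathcal I$ is bounded on $L^2(M)$, uniformly in $t$.

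\smallskip
\noindent\emph{Step 2: Invariance of the class.}
We claim that $\mathcal DT:=\partial_tT-iTP$ belongs to $\mathcal I$ whenever $T$ does. Since $P$ is real and symmetric, the kernel of $TP$ is obtained by applying $P$ in the variable $y$. Write $P$ as the sum of a smoothing operator and an operator $P_0$ whose kernel is supported in $\rho<(r_M-r)/2$. The smoothing part contributes a smooth kernel, because $d_yS\ne0$. By (F1) and (F2), the rest of $\mathcal DT$ has amplitude
$$
 i\bigl(|\xi|-p(x,v,\xi)\bigr)b\pmod{S^0}.
$$
Here $p(x,v,\xi)=(\sum g^{kl}(v)\xi_k\xi_l)^{1/2}$ in normal coordinates at $x$. The Gauss lemma gives $p(x,t\xi/|\xi|,\xi)=|\xi|$. Consequently,
$$
 |\xi|-p(x,v,\xi)=\langle Z,\partial_\xi S\rangle,\qquad
 Z:=\int_0^1(\partial_vp)(x,v+\sigma\partial_\xi S,\xi)\dd\sigma ,
$$
and $Z$ is homogeneous of degree one in $\xi$. Integration by parts in $\xi$ replaces the displayed amplitude by $-\operatorname{div}_\xi(bZ)\in S^0$. This proves the claim.

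\smallskip
\noindent\emph{Step 3: Derivatives of $B$.}
For smooth $u$, the $k$th derivative of $B(t)u$ is $(\mathcal D^kU)(t)e^{-itP}u$. Its norm is at most $C_k\|u\|$ by Steps~1 and~2, so Taylor's formula shows that $B$ is smooth in norm. Fourier inversion gives $B(0)=I$. Since $j(x,v)=1+O(|v|^2)$, it also gives
$$
 U''(0)u(x)=(\Delta_vu_x)(0)=-P^2u(x)+(\Delta_vj)(x,0)\,u(x).
$$
On the other hand, $U''(0)=B''(0)+2iB'(0)P-P^2$. Hence $B'(0)P$ is bounded.
\end{proof}

\subsection{The operator inequality}
Let $K_\eps$ be the operator on $L^2(M)$ with kernel $\eps^{-d}\phi(\rho(x,y)/\eps)$.

\begin{theorem}\label{thm:comp}
There is a rapidly decreasing $h\ge0$, depending only on $M$, with the following property. Let $\phi$ be continuous and supported in $[0,1]$, and suppose that $a=\wh\phi$ satisfies
\begin{equation}\label{eq:mod}
 0<a(s+\tau)\le m(\tau)a(s),\qquad s,\tau\in\R,
\end{equation}
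where $\Lambda:=\int_\R hm<\infty$. Then, for $0<\eps\le r_M/4$,
\begin{equation}\label{eq:comp}
 (1-\Lambda\eps^2)\,a(\eps P)\le K_\eps\le(1+\Lambda\eps^2)\,a(\eps P).
\end{equation}
\end{theorem}

\begin{proof}
Parseval's formula in $T_xM$ gives $K_\eps u(x)=(2\pi)^{-d}\int a(\eps|\xi|)\wh{u_x}(\xi)\dd\xi$. By \eqref{eq:abel}, $K_\eps=\int\psi(t)U(\eps t)\dd t$, and therefore
$$
 E:=K_\eps-a(\eps P)=\int_{-1}^1\psi(t)\bigl(B(\eps t)-I\bigr)e^{i\eps tP}\dd t .
$$
By Lemma~\ref{lem:B}, the operator-valued function
$$
 \eps^{-2}\chi(t)\bigl(B(\eps t)-I-\eps tB'(0)\bigr)
$$
and each of its $t$-derivatives are bounded uniformly in $\eps$. It thus equals $\int R_\eps(\tau)e^{it\tau}\dd\tau$, where $\|R_\eps(\tau)\|\le h_1(\tau)$ for a rapidly decreasing $h_1$ independent of $\eps$. Since $\int t\psi(t)e^{ist}\dd t=isa_1(s)$, we obtain
$$
 \eps^{-2}E=iB'(0)P\,a_1(\eps P)+\int_\R R_\eps(\tau)\,a(\eps P+\tau)\dd\tau .
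$$
Put $h:=\|B'(0)P\|h_0+h_1$. Lemma~\ref{lem:bern}, \eqref{eq:mod} and the spectral theorem yield
$$
 \|Eu\|\le\Lambda\eps^2\|a(\eps P)u\|,\qquad u\in L^2(M).
$$
As $E$ is self-adjoint, this says that $E^2\le\Lambda^2\eps^4a(\eps P)^2$. The square root is operator monotone, so $\pm E\le|E|\le\Lambda\eps^2a(\eps P)$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:main}]
Both conditions are invariant under dilation, so assume $\supp\phi_0\subset[0,1]$. Apply Theorem~\ref{thm:comp} with $m(\tau)=C(1+|\tau|)^N$. By Lemma~\ref{lem:strict}, $\phi_0$ is admissible. Adding $c\ge0$ preserves positive definiteness.
\end{proof}

\subsection{Tapering}

\begin{proof}[Proof of Theorem~\ref{thm:taper}]
Let $\supp W\subset[0,1]$. Suppose that $\wh W$ satisfies \eqref{eq:mod} for a weight $m$ that is a nondecreasing function of $|\tau|$ and has $\Lambda<\infty$. Given $f\in\Phi_d$ and $\eps>0$, put $\phi(r):=f(\eps r)W(r)$. By Bochner's theorem there is a probability measure $\mu$ on $\R^d$ such that
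\begin{equation}\label{eq:conv}
 \wh\phi(s)=\int_{\R^d}\wh W(|se_1-\eta|)\dd\mu(\eta),\qquad e_1=(1,0,\dots,0).
\end{equation}
Replacing $s$ by $s+\tau$ changes $|se_1-\eta|$ by at most $|\tau|$. Hence $\wh\phi$ satisfies \eqref{eq:mod} with the same $m$, whatever $f$ and $\eps$ may be. Suppose that $\eps\le r_M/4$ and $\Lambda\eps^2\le\frac12$. By Theorem~\ref{thm:comp} and Lemma~\ref{lem:strict}, the function $\phi(\cdot/\eps)=fW(\cdot/\eps)$ is strictly positive definite. After a dilation of $W$, this proves (a).

For (b), we construct a smooth $W$ to which this argument applies. Since $h$ is rapidly decreasing, we can choose $R_k\ge2^k$ successively so that the $k$th factor of
$$
 m(\tau):=\prod_{k\ge1}(1+|\tau|/R_k)
$$
increases the integral of the partial product against $h$ by at most $2^{-k}$. Then $\int hm<\infty$ and $m(s+\tau)\le m(s)m(\tau)$. Moreover, $1/m$ is rapidly decreasing, so $1/m(|\xi|)$ is the Fourier transform of a smooth radial function.

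Multiply this function by the autocorrelation of a nonzero smooth radial function supported in $|v|\le\frac12$, and call the product $W(|v|)$. Its Fourier transform is the convolution of $1/m(|\cdot|)$ with a nonzero nonnegative function, so it satisfies \eqref{eq:mod}. Take $W_M:=W(\cdot/\eps)/W(0)$ with $\eps$ as above.
\end{proof}

\section{The construction of obstructing metrics}

The implication (i)$\Rightarrow$(ii) is trivial. We now assume (ii) and prove (iii). A flat tube forces compact support. An oscillation of the metric along the tube then bounds averages of $\wh\phi_0$ by its individual values. This first excludes zeros and finally gives \eqref{eq:temp}.

Let $\T:=\R/2\pi\mathbb Z$, and let $D_r$ be the open ball of radius $r$ about the origin of $\R^{d-1}$. Embed $\T\times D_6$ in a coordinate chart of $X$, and write its points as $x=(x_1,x')$. Fix a metric $g_0$ on $X$ that is the flat product metric on $\T\times D_5$. On $\T\times D_1$ its distance is the flat distance. Indeed, the latter is less than $4$, whereas a connecting path that leaves $\T\times D_5$ has length at least $8$.

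\subsection{Compact support}

\begin{lemma}\label{lem:support}
We have $\phi=c+\phi_0$, where $c\ge0$ and $\phi_0$ has compact support. The function $\wh\phi_0(|\cdot|)$ is nonnegative and integrable on $\R^d$.
\end{lemma}

\begin{proof}
Use the metric $g_0$ and rescale by $1/\eps$. For all $L\ge L_0$, the function $\phi$ is then positive definite on the flat cylinder $(\R/2L\mathbb Z)\times[0,1]$. For $0<b\le1$, integration over $[0,b]$ in both arguments shows that
$$
 F_b(t):=\int_0^b(b-y)\,\phi\bigl(\sqrt{t^2+y^2}\bigr)\dd y
$$
is positive definite on the circle of length $2L$. Its cosine coefficients are nonnegative and summable. Comparing the cosine series at $L-t$ and at $t$ gives
\begin{equation}\label{eq:kink}
 |F_b(L)-F_b(L-t)|\le F_b(0)-F_b(t),\qquad0\le t\le L .
\end{equation}

The right side is $o(t)$ as $t\to0^+$. To see this, subtract a constant so that $\phi(0)=0$. The substitution $r=\sqrt{t^2+y^2}$ gives
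$$
 F_b(t)-F_b(0)=bt\int_1^{b/t}\phi(tu)\Bigl(\frac u{\sqrt{u^2-1}}-1\Bigr)\dd u-\int_0^t\phi(r)(b-r)\dd r+O(t^2).
$$
The factor in large parentheses is integrable on $(1,\infty)$, so dominated convergence applies.

By \eqref{eq:kink}, the continuous function $F_b$ has left derivative zero at every $L\ge L_0$. Hence it is constant on $[L_0,\infty)$. Since $2F_b/b^2\to\phi$ as $b\to0^+$, the function $\phi$ equals a constant $c$ on that interval.

Every finite subset of $\R^d$ fits isometrically into $\T\times D_1$ after multiplication by a small $\eps$. Thus $\phi$ is positive definite on $\R^d$. By Bochner's theorem, $(2\pi)^dc\,\delta_0+\wh\phi_0(|\xi|)\dd\xi$ is a finite nonnegative measure, which proves the remaining assertions.
\end{proof}

After a dilation, $\supp\phi_0\subset[0,1]$. For the rest of this section, $a$, $a_1$ and $\phi_1$ are the functions associated with $\phi_0$ in Section~2.1. We know that $a\ge0$ and $a\not\equiv0$.

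\subsection{An oscillating metric}

\begin{lemma}\label{lem:model}
Give $\R^2$ the metric $dx_1^2+(1+\delta\cos x_1)^{-1}dx_2^2$. There are $c_0\in(0,\frac12]$ and a positive function $V(\delta,\vartheta,T,z)$, $2\pi$-periodic in $\vartheta$, with the following properties. Put $J:=\partial_z(z\sqrt V)$, and let $R\ge1$, $|\delta|\le c_0R^{-2}$ and $|z|\le R$.
\begin{enumerate}
\item[(a)] We have $J>0$, and the distance from $(\vartheta,0)$ to $(\vartheta+T,z\sqrt V)$ is $\sqrt{T^2+z^2}$. Every point within distance $R$ of $(\vartheta,0)$ has this form.
\item[(b)] The derivatives $\partial_\delta^k\partial_T^i\partial_z^l$ of $\sqrt V$ and of $J$ are bounded by $C_{ikl}R^{2k}$.
\item[(c)] We have $V=1+\delta\ell$ when $z=0$. In general, $V=1+\delta\ell+\delta^2z^2\kappa+O(\delta^3)$ as $\delta\to0$, where
\begin{align*}
 \ell&:=\int_0^1\cos(\vartheta+\sigma T)\dd\sigma=\cos(\vartheta+T/2)\sinc(T/2),\\
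 \kappa&:=\frac1{4T^2}\Bigl(\int_0^1\cos^2(\vartheta+\sigma T)\dd\sigma-\ell^2\Bigr).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Give $H_0^1(0,1)$ the inner product $\langle\zeta,\eta\rangle=\int_0^1\zeta'\eta'$. Consider paths from $(\vartheta,0)$ to $(\vartheta+T,y)$ whose first coordinate is $\vartheta+\sigma T+\eta(\sigma)$, $0\le\sigma\le1$. Minimizing the energy over the second coordinate gives
$$
 \rho^2=T^2+\min_\eta\Bigl(\|\eta\|^2+\frac{y^2}{1+\delta\int_0^1\cos(\vartheta+\sigma T+\eta)\dd\sigma}\Bigr).
$$
Define
\begin{align*}
 \mathcal R(\zeta)&:=(1-\langle\zeta,\zeta\rangle)\int_0^1\cos(\vartheta+\sigma T+z\zeta)\dd\sigma,\\
 V&:=\max_{\|\zeta\|\le1}\bigl(1-\langle\zeta,\zeta\rangle+\delta\mathcal R(\zeta)\bigr).
\end{align*}
The function $V$ is even in $z$, and the substitution $\eta=z\zeta$ shows that
\begin{equation}\label{eq:ball}
 \rho^2\le T^2+z^2\quad\Longleftrightarrow\quad y^2\le z^2V .
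\end{equation}

Extend the inner product bilinearly to complex $\zeta$. For complex arguments with $|\operatorname{Im}T|<1$, $|z|<2R$ and $\|\zeta\|\le1/R$, we have $\sup|z\zeta|\le2$. Hence
$$
 \mathcal R=O(1),\qquad\nabla\mathcal R=O(R),\qquad\nabla^2\mathcal R=O(R^2).
$$
The same bounds hold for real arguments with $|z|<2R$ and $\|\zeta\|\le1$.

Let $c_0$ be small, and let $\delta$ be complex with $|\delta|<2c_0R^{-2}$. Then $\zeta\mapsto\frac\delta2\nabla\mathcal R(\zeta)$ is a contraction of the complex ball $\|\zeta\|\le1/R$. Its fixed point has norm $O(c_0/R)$ and is holomorphic in $(\delta,T,z)$. For real parameters it is a real critical point of the functional defining $V$. That functional is strictly concave on the real unit ball, so the fixed point is the maximizer.

Thus $V$ extends holomorphically to the stated domain, with $|V-1|\le Cc_0$. Cauchy's estimates give $|J-1|\le Cc_0$ for $|z|\le3R/2$, and then (b). In particular, $z\sqrt V$ is strictly increasing on $[-R,R]$, so (a) follows from \eqref{eq:ball}.

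For $z=0$ the maximizer is $\zeta=0$. In general it is $\frac\delta2\nabla\mathcal R(0)+O(\delta^2)$, whence
$$
 V=1+\delta\ell+\tfrac14\delta^2\|\nabla\mathcal R(0)\|^2+O(\delta^3).
$$
Integration by parts gives $\langle\nabla\mathcal R(0),\zeta\rangle=-\frac zT\int_0^1\cos(\vartheta+\sigma T)\zeta'\dd\sigma$. Since $\zeta'$ ranges over the functions of mean zero, $\|\nabla\mathcal R(0)\|^2=4z^2\kappa$. The case $T=0$ follows by continuity.
\end{proof}

\subsection{The test functions}
Let $w>0$ be smooth and equal to $1$ outside a compact subset of $\T\times D_1$. Let $g_w$ be the metric on $X$ obtained from $g_0$ by replacing $dx_2^2$ with $w^{-1}dx_2^2$.

Fix a ball $O\subset D_{1/2}$ and a real $\beta\in C_c^\infty(O)$ with $\|\beta\|_2=1$. Put
$$
 A(y'):=\int\beta(x')\beta(x'+y')\dd x',\qquad u_p(x):=e^{ipx_1}\beta(x').
$$
Suppose that $w=1+\delta\cos nx_1$ on $\T\times O$, where $n$ is a positive integer. We always assume that
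\begin{equation}\label{eq:range}
 \eps\le\tfrac1{10}\operatorname{dist}(\supp\beta,\partial O),\qquad0<\delta\le c_0R^{-2},
\end{equation}
where $\nu:=\eps n$ and $R:=\max\{1,2\nu\}$. For nonzero integers $p$ and $q$, define
$$
 Q_{p,q}:=\frac1{2\pi\eps^d}\iint\phi\bigl(\rho(x,y)/\eps\bigr)\,\overline{u_p(x)}\,u_q(y)\dd x\dd y .
$$
Here $\rho$ is the distance of $g_w$, and $dx$, $dy$ denote Lebesgue measure in the coordinates. If $\phi(\cdot/\eps)$ is positive definite on $(X,g_w)$, then the matrix $Q$ is positive semidefinite.

Each $u_p$ has integral zero, so we may replace $\phi$ by $\phi_0$. Only pairs with $\rho(x,y)\le\eps$ then contribute. By \eqref{eq:range}, their distance can be computed in $\T\times O$. After dilation by $n$, the metric there is the product of the metric in Lemma~\ref{lem:model} and a Euclidean factor. We may therefore substitute
$$
 y=x+\eps\bigl(v_1,v_2\sqrt V,v_3,\dots,v_d\bigr),
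$$
where $V$ and $J$ are evaluated at $(\delta,\vartheta,\nu v_1,\nu v_2)$ and $\vartheta=nx_1$. Then $\rho(x,y)=\eps|v|$ and $dy=\eps^dJ\dd v$. Writing $\av$ for the mean over a period, we obtain
\begin{equation}\label{eq:Q}
\begin{aligned}
 Q_{p,q}&=\int_{\R^d}\phi_0(|v|)\,e^{i\eps qv_1}\av_{x_1}\bigl[e^{i(q-p)x_1}H(nx_1,v)\bigr]\dd v,\\
 H(\vartheta,v)&:=J\cdot A\bigl(\eps v_2\sqrt V,\eps v_3,\dots,\eps v_d\bigr).
\end{aligned}
\end{equation}
In particular, $Q$ depends on the metric only through $\delta$ and $n$. By Lemma~\ref{lem:model}(b),
\begin{equation}\label{eq:Hbound}
 |\partial_\delta^k\partial_v^\alpha H|\le C_{k,\alpha,\beta}R^{2k+|\alpha|},\qquad|v|\le2 .
\end{equation}
Put $H_0:=\av_\vartheta H$ and
$$
 E(v):=\int_0^1\sigma\,(\Delta_{v'}H_0)(v_1,\sigma v')\dd\sigma .
$$

\begin{lemma}[Averaging inequality]\label{lem:avg}
Suppose that $Q_{p,p}\ge0$, and put $\lambda:=\eps p$. Let $E_1\in C_c^\infty(\R^d)$ agree with $E$ on the unit ball. Then
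\begin{equation}\label{eq:avg}
 \frac{\delta^2}{16}\int_{-1}^1(1-|\sigma|)\,a(\lambda+\nu\sigma)\dd\sigma
 \le a(\lambda)+\int_{\R^d}|\wh E_1(\eta)|\,\bigl|a_1(|\lambda e_1+\eta|)\bigr|\dd\eta .
\end{equation}
\end{lemma}

\begin{proof}
Write
$$
 H_0(v)=H_0(v_1,0)+\sum_{j\ge2}v_j\int_0^1(\partial_jH_0)(v_1,\sigma v')\dd\sigma .
$$
By \eqref{eq:phi1} and integration by parts, the sum contributes $\int\phi_1(|v|)e^{i\lambda v_1}E(v)\dd v$ to $Q_{p,p}$. By Parseval's formula, its modulus is at most the last term of \eqref{eq:avg}.

Lemma~\ref{lem:model}(c) and the binomial series give
$$
 H_0(v_1,0)=\av_\vartheta\sqrt{1+\delta\ell}=1-\sum_{j\ge1}b_j\delta^{2j}\sinc^{2j}(\nu v_1/2),
$$
where $b_j=-\binom{1/2}{2j}\av(\cos^{2j})>0$ and $b_1=1/16$. Now
$$
 \sinc^2(T/2)=\int_{-1}^1(1-|\sigma|)e^{i\sigma T}\dd\sigma,
$$
and its powers are also Fourier transforms of probability measures. Since $a\ge0$, every term with $j\ge1$ makes a nonpositive contribution to $Q_{p,p}$. Discarding those with $j\ge2$ proves \eqref{eq:avg}.
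\end{proof}

\subsection{Absence of zeros}

\begin{lemma}\label{lem:zeros}
We have $a(\lambda)>0$ for every $\lambda\ge0$.
\end{lemma}

\begin{proof}
Fix $O$ and $\beta$. For each $\delta\in(0,c_0]$ and each $n$, choose a metric $g_w$ as above. By (ii), $Q$ is positive semidefinite for all small $\eps$.

\smallskip
\noindent\emph{Step 1: Positive frequencies.}
Suppose that $a$ has a zero of order $k$ at $\lambda>0$. Take $\delta=c_0$, $n=1$ and $\eps=\lambda/p$, and let $p\to\infty$. The left side of \eqref{eq:avg} is at least $c\eps^k$.

Here $H_0$ is a fixed smooth function of $\eps v$. We can therefore take $E_1(v)=\eps^2E_0(\eps v)$ with a fixed $E_0\in C_c^\infty(\R^d)$. The function $a_1$ is bounded and vanishes to order $k-1$ at $\lambda$. Hence the right side of \eqref{eq:avg} equals
$$
 \eps^2\int|\wh E_0(\eta)|\,\bigl|a_1(|\lambda e_1+\eps\eta|)\bigr|\dd\eta=O(\eps^{k+1}),
$$
a contradiction.

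\smallskip
\noindent\emph{Step 2: Frequency zero.}
Suppose that $a(s)=\alpha s^{2k}+O(s^{2k+2})$, where $\alpha>0$ and $k\ge1$. For every $G$ that is smooth near the origin, Parseval's formula gives
$$
 \lim_{\eps\to0^+}\eps^{-2k}\int\phi_0(|v|)G(\eps v)\dd v=\alpha(-\Delta)^kG(0).
$$
By \eqref{eq:Q}, $Q_{1,1}=\int\phi_0(|v|)G_n(\eps nv)\dd v$, where
$$
 G_n(u):=e^{iu_1/n}\av_\vartheta\bigl[J\cdot A(u_2\sqrt V/n,u_3/n,\dots,u_d/n)\bigr]
$$
and $V$, $J$ are evaluated at $(\delta,\vartheta,u_1,u_2)$. Hence $(-\Delta)^kG_n(0)\ge0$ for every $n$. As $n\to\infty$, $G_n\to\av_\vartheta J$ in $C^\infty$ near the origin. It follows that
\begin{equation}\label{eq:Jsign}
 (-\partial_T^2-\partial_z^2)^k\av_\vartheta J\big|_{T=z=0}\ge0,\qquad0<\delta\le c_0 .
\end{equation}

Lemma~\ref{lem:model} gives $J=1+\frac12\delta\ell+\delta^2(\frac32z^2\kappa-\frac18\ell^2)+O(\delta^3)$, and this expansion may be differentiated in $(T,z)$. Therefore
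$$
 \av_\vartheta J=1+\frac{\delta^2}{16}\Bigl(3z^2\,\frac{1-\sinc^2(T/2)}{T^2}-\sinc^2(T/2)\Bigr)+O(\delta^3).
$$
Since $\sinc^2(T/2)=\sum_{j\ge0}2(-1)^jT^{2j}/(2j+2)!$, the left side of \eqref{eq:Jsign} equals
$$
 -\frac{(2k)!+6k(2k-2)!}{8(2k+2)!}\,\delta^2+O(\delta^3).
$$
This is negative for small $\delta$, a contradiction.
\end{proof}

\subsection{Gluing and completion}
The threshold $\eps_0$ in (ii) depends on the metric. We obtain a uniform threshold by placing infinitely many oscillations in disjoint tubes.

\begin{lemma}\label{lem:glue}
There are $O$, $\beta$, an integer $k\ge6$, and constants $c_k,\eps_1>0$ with the following property. For all $n\ge1$ and $0<\eps\le\eps_1$, the choice $\delta=c_kn^{-k}$ satisfies \eqref{eq:range} and makes $Q$ positive semidefinite.
\end{lemma}

\begin{proof}
For $j\ge6$, choose balls $O_j$ and functions $\gamma_j\in C_c^\infty(D_{1/2})$ with disjoint supports, such that $\gamma_j=1$ on $O_j$. Choose real $\beta_j\in C_c^\infty(O_j)$ of norm one. Take $c_j\in(0,c_0/4]$ so small that
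$$
 \|c_jn^{-j}\gamma_j(x')\cos nx_1\|_{C^j}\le2^{-j}\qquad\text{for all }n\ge1 .
$$
For $\eps\le1$ we have $R\le2n$, so $\delta=c_jn^{-j}$ satisfies the second condition in \eqref{eq:range}.

Suppose that the assertion fails for every $j$. Then there are $n_j$ and $\eps^{(j)}\le1/j$, satisfying \eqref{eq:range}, for which the matrix $Q$ built from $\beta_j$ is not positive semidefinite. The series
$$
 w:=1+\sum_{j\ge6}c_jn_j^{-j}\gamma_j(x')\cos n_jx_1
$$
converges in every $C^l$ norm to a positive function. On $(X,g_w)$, none of the functions $\phi(\cdot/\eps^{(j)})$ is positive definite. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}]
Fix the data of Lemma~\ref{lem:glue} and an integer $N>(k+1)(2k+d+4)$. Put
$$
 a^*(\lambda):=\max_{s\in\R}\frac{a(s)}{(1+|s-\lambda|)^N}.
$$
We must show that $a\ge ca^*$. Both functions are even, $a^*$ is bounded, and $a>0$ by Lemma~\ref{lem:zeros}. It therefore suffices to treat large $\lambda$. For such $\lambda$, choose a positive integer $p$ with $\eps:=\lambda/p\in[\eps_1/2,\eps_1]$. The constants below do not depend on $\lambda$.

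\smallskip
\noindent\emph{Step 1: A polynomial lower bound.}
Take $n=2p$, so that $\nu=2\lambda$ and $\delta\asymp\lambda^{-k}$. By Lemma~\ref{lem:model}(c) and \eqref{eq:Hbound},
$$
 H=A(\eps v')+\tfrac12\delta\ell\,G_\eps(v')+O(\delta^2\lambda^4),\qquad
 G_\eps(v'):=\partial_{v_2}\bigl(v_2A(\eps v')\bigr).
$$
Since $\wh A=|\wh\beta|^2$ is a Schwartz function, \eqref{eq:Q} gives
\begin{equation}\label{eq:diag}
\begin{aligned}
 Q_{-p,-p}=Q_{p,p}&=(2\pi)^{1-d}\int_{\R^{d-1}}\wh A(\eta)\,a(|(\lambda,\eps\eta)|)\dd\eta+O(\delta^2\lambda^4)\\
 &\le Ca^*(\lambda)+C\delta^2\lambda^4 .
\end{aligned}
\end{equation}
For the off-diagonal entry, note that $\av_\vartheta(e^{i\vartheta}\ell)=\frac12e^{-i\lambda v_1}\sinc(\lambda v_1)$. Hence
$$
 Q_{-p,p}=\frac\delta{8\lambda}\int_{-\lambda}^\lambda\Gamma_\eps(s)\dd s+O(\delta^2\lambda^4),\qquad
 \Gamma_\eps(s):=\int\phi_0(|v|)G_\eps(v')e^{isv_1}\dd v .
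$$
On $|v'|\le1$ we have $G_\eps-1=O(\eps)$. The Fourier transform of its restriction to this ball is thus uniformly $O(\eps)$. Parseval's formula in $v'$ yields
$$
 \int_\R|\Gamma_\eps(s)-a(s)|\dd s\le C\eps\int_{\R^d}a(|\xi|)\dd\xi ,
$$
where $C$ depends only on $\beta$. We may assume that $\eps_1$ was chosen so small that the right side is at most $\frac12\int_\R a$. Then $|Q_{-p,p}|\ge c\delta/\lambda-C\delta^2\lambda^4$ for large $\lambda$.

Positive semidefiniteness gives $|Q_{-p,p}|\le Q_{p,p}$. Also $\delta^2\lambda^4=o(\delta/\lambda)$, because $k\ge6$. By \eqref{eq:diag},
\begin{equation}\label{eq:lower}
 a^*(\lambda)\ge c\lambda^{-k-1}.
\end{equation}

\smallskip
\noindent\emph{Step 2: Comparison of $a$ with $a^*$.}
Let the maximum defining $a^*(\lambda)$ be attained at $s_*$, and put $L:=1+|s_*-\lambda|$. Then $a(s_*)=L^Na^*(\lambda)$. Since $a$ is bounded, \eqref{eq:lower} gives $L^N\le C\lambda^{k+1}$. By the choice of $N$,
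\begin{equation}\label{eq:L}
 L^{2k+d+4}=o(\lambda).
\end{equation}
Keep $p$ and $\eps$, but now choose $n$ so that $2L\le\nu\le3L$. Then $\delta\asymp L^{-k}$. We estimate both sides of \eqref{eq:avg}. Lemma~\ref{lem:bern} and the definition of $a^*$ give
\begin{equation}\label{eq:der}
 |a'(s)|+(1+|s|)|a_1(s)|\le Ca^*(\lambda)(1+|s-\lambda|)^N .
\end{equation}

On the interval $|s-s_*|\le1$ we thus have $|a'(s)|\le Ca(s_*)$. The integral of $a$ over this interval is therefore at least $ca(s_*)$. Since $|s-\lambda|\le\nu/2$ there, the left side of \eqref{eq:avg} is at least
$$
 c\delta^2a(s_*)/\nu\ge ca^*(\lambda)L^{N-2k-1}.
$$

On the right side take $E_1(v):=\chi(|v|)E(v)$. By \eqref{eq:Hbound},
$$
 |\wh E_1(\eta)|\le C\nu^2(1+|\eta|/\nu)^{-N-d-2}.
$$
For $s\ge0$ we have $\lambda\le(1+s)(1+|s-\lambda|)$, so \eqref{eq:der} implies
$$
 \bigl|a_1(|\lambda e_1+\eta|)\bigr|\le Ca^*(\lambda)\lambda^{-1}(1+|\eta|)^{N+1}.
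$$
The last term of \eqref{eq:avg} is consequently at most $Ca^*(\lambda)\lambda^{-1}L^{N+d+3}$. Altogether,
$$
 a(\lambda)\ge a^*(\lambda)L^{N-2k-1}\bigl(c-CL^{2k+d+4}/\lambda\bigr).
$$
Since $L\ge1$ and $N>2k+1$, \eqref{eq:L} gives $a(\lambda)\ge\frac c2a^*(\lambda)$ for large $\lambda$. Thus $a$ is temperate, and Lemma~\ref{lem:support} supplies the rest of (iii).
\end{proof}

\section{Consequences}

\subsection{A positive support gap}
For $\mathcal A\subset\Phi_d$, Ge \cite{Ge} defines $\Theta_d(\mathcal A)$ as the supremum of the $\theta\le\pi$ such that all members of $\mathcal A$ supported in $[0,\theta]$ lie in $\Psi_d$. By Theorem~\ref{thm:known}, $\Theta_d(\Phi_d)=0$ for even $d$. Let $\mathcal A_{C,N}$ consist of the compactly supported $f\in\Phi_d$ that satisfy
$$
 0<\wh f(s+\tau)\le C(1+\theta_f|\tau|)^N\wh f(s),\qquad s,\tau\in\R,
$$
where $\theta_f:=\max\supp f$.

\begin{corollary}
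For all $d\ge2$ and all $C,N$, we have $\Theta_d(\mathcal A_{C,N})>0$. More generally, every closed Riemannian manifold $M$ of dimension $d$ has a radius $\theta_0>0$ such that each $f\in\mathcal A_{C,N}$ with $\theta_f\le\theta_0$ is strictly positive definite on $M$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:comp} and Lemma~\ref{lem:strict} with $\phi=f(\theta_f\,\cdot)$ and $\eps=\theta_f$.
\end{proof}

\subsection{Standard families}
Wendland's piecewise polynomials $\phi_{d,k}$, $k\ge1$, satisfy $\wh\phi_{d,k}(s)\asymp(1+|s|)^{-d-2k-1}$ \cite[Theorem~10.35]{We}. A Mat\'ern function of smoothness $\alpha>0$ has a Fourier transform comparable to $(1+|\xi|)^{-d-2\alpha}$. It belongs to $\Psi_d$ only when $\alpha\le\frac12$ \cite{Gn}.

\begin{corollary}
Let $M$ be a closed Riemannian manifold of dimension $d\ge2$.
\begin{enumerate}
\item[(a)] For $k\ge1$ and small $\eps$, the kernel $\phi_{d,k}(\rho/\eps)$ is strictly positive definite. Its native space is the Sobolev space $H^{k+(d+1)/2}(M)$.
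\item[(b)] Let $f$ be a Mat\'ern function of any smoothness $\alpha>0$ and any range, and let $W_M$ be the taper constructed in Section~3.3. Then $f(\rho)W_M(\rho)$ is strictly positive definite, with native space $H^{\alpha+d/2}(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A function comparable to a power of $1+|s|$ is temperate, so (a) follows from Theorem~\ref{thm:comp} and Lemma~\ref{lem:strict}. In (b), the transform of the taper is positive and rapidly decreasing. The convolution \eqref{eq:conv} is therefore comparable to $(1+|s|)^{-d-2\alpha}$, and Lemma~\ref{lem:strict} identifies the native space.
\end{proof}

\begin{corollary}
Let $\phi$ be continuous and nonconstant. Suppose that $\phi$ is not eventually constant, or that $\phi(|\cdot|)\in C^\infty(\R^d)$. Then every closed manifold of dimension $d\ge2$ carries a Riemannian metric on which $\phi$ is not admissible.
\end{corollary}

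\begin{proof}
In both cases (iii) fails. For the second, a function in $C_c^\infty(\R^d)$ has a rapidly decreasing Fourier transform, whereas \eqref{eq:temp} forces $a(s)\ge c(1+|s|)^{-N}$.
\end{proof}

\begin{remark}
Taking $f=1$ and applying Theorem~\ref{thm:main} shows that, for a compactly supported $W$, the hypothesis on $\wh W$ is necessary for Theorem~\ref{thm:taper}(a) to hold on all $M$. Thus a taper that serves every manifold at all small scales has finite smoothness, although each single manifold has a smooth one.
\end{remark}

\end{document}
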